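# The geometric Frey–Mazur theorem for fake elliptic curves, by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakker and Tsimerman proved that, over a complex curve of bounded genus, a non-isotrivial abelian surface with quaternionic multiplication is determined up to isogeny by its $p$-torsion when $p$ is large. We give a short and elementary proof. It consists of writing down one function on the projective line and applying the second derivative test at its maximum. The resulting bound on $p$ is polynomial in the gonality of the curve.

## 1. Introduction

Fix an indefinite quaternion division algebra $D$ over $\mathbb Q$ and a maximal order $\mathcal O\subset D$. A *curve* is a smooth connected quasi-projective complex curve. Its *gonality* is the least degree of a nonconstant map from its compactification to $\mathbb P^1$.

**Theorem 1.** *There is a constant $C=C(\mathcal O)$ with the following property. Let $B$ be a curve of gonality at most $k$, and let $A_1,A_2$ be abelian surfaces over $B$ with $\mathcal O$-actions, not both isotrivial. If $p>Ck^{720}$ is prime, then every nonzero $\mathcal O$-linear map of local systems $A_2[p]\to A_1[p]$ is induced by an $\mathcal O$-isogeny $A_2\to A_1$ over $B$.*

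A curve of genus less than $k$ has gonality at most $k$, by Riemann–Roch. So Theorem 1 contains the main theorem of Bakker and Tsimerman [BT13, Theorem 1]. The exclusion of two isotrivial families is implicit there. It is necessary, since any two constant families have isomorphic $p$-torsion. In §2 we also deduce their formulation in terms of the surface $Z^D(p)$.

### Previous work

The proof in [BT13] combines the following ingredients.

1. A division of the singular points of $Z^D(p)$ into Heegner and anti-Heegner CM points, with a repulsion theorem for them.
2. The Buser–Sarnak bound for the injectivity radius of Shimura curves.
3. Two volume theorems of Hwang and To [HT02, HT12], an extension to Hecke curves, and a separate volume estimate near conjugate Hecke curves.
4. A proof that non-Hecke curves have large degree, using the André–Deligne monodromy theorem and Nori's strong approximation theorem.
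5. A comparison of two Riemann–Hurwitz formulas.

To my knowledge this is the simplest proof previously available. In [BT16] the same authors extend the volume method to elliptic curves and to gonality. This removes item 4 but requires further repulsion and multiplicity estimates along multidiagonals. A remark in [BT13, §6] sketches the corresponding gonality statement for quaternionic surfaces.

Later work adapts the volume method to composite level [CS25, Appendix A] and to other Shimura surfaces [Li25]. Sajadi [Sa26], building on Looper and Yap [LY26], treats semistable elliptic curves by a different method based on heights. That method uses places of multiplicative reduction, which quaternionic surfaces do not have.

### What is new

The proof below uses no CM points, volume estimates, intersection numbers, Riemann–Hurwitz formula or monodromy theorems. After the classical uniformization, it needs only calculus, linear algebra modulo $p$, the units of a quadratic field, and the Schwarz–Pick lemma. The same argument gives a polynomial bound, and it applies to all nonzero homomorphisms of $p$-torsion. I have not tried to optimize the exponent. Compactness of the Shimura curve is used, so the elliptic curve theorem of [BT16] is not reproved.

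Here is the idea. Through a map $B\to\mathbb P^1$, the pair of period maps becomes a multivalued map from $\mathbb P^1$ to $\mathbb H^2$. The logarithm of its hyperbolic derivative is strictly subharmonic, but it can tend to $+\infty$ at branch points. At a branch point, however, several branches collide. Adding truncated logarithms of the distances between branches therefore cancels the singularity. The truncation costs a little subharmonicity. The congruence modulo $p$ allows one more term to repay this cost, unless the families are isogenous. The resulting function has a maximum but is strictly subharmonic, which is absurd.

Several ideas are borrowed. The use of a supporting function at a maximum is from Ahlfors's proof of the Schwarz lemma [Ah38]. Truncated radial potentials are the tool behind the estimates of [HT02, HT12]. Collisions of sheets are used to bound gonality in [HT12, BT16]. The linear algebra in claim (c) of §4 is adapted from the repulsion argument of [BT13, §3]. No result of these papers is assumed.

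## 2. Reduction to a statement about holomorphic maps

Fix an isomorphism $D\otimes\mathbb R\cong M_2(\mathbb R)$. Then $\mathcal O$ is a lattice in $M_2(\mathbb R)$, and $\det v$ is a nonzero integer for every nonzero $v\in\mathcal O$. Let $\mathbb H$ be the upper half-plane, let $\Gamma=\mathcal O\cap \mathrm{SL}_2(\mathbb R)$, and let $\tilde B$ be the universal cover of $B$.

We use three classical facts. For the first two see [Vo21, Chapters 38 and 43], and for the third see [De71, 4.4.3].

* The group $\Gamma$ is discrete and $\Gamma\backslash\mathbb H$ is compact. In particular, each element of $\Gamma$ is hyperbolic or of finite order.
* Every complex abelian surface with $\mathcal O$-action is isomorphic to $X_z=\mathbb C^2/\mathcal O\binom z1$ for some $z\in\mathbb H$, and $H_1(X_z,\mathbb Z)=\mathcal O$. A family over $B$ thus has a holomorphic period map $f:\tilde B\to\mathbb H$ and a monodromy $\rho:\pi_1(B)\to\Gamma$, with $f\circ\delta=\rho(\delta)f$. The monodromy acts on $H_1=\mathcal O$ by right multiplication. The family is isotrivial exactly when $f$ is constant.
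* For abelian schemes over $B$, a map of the local systems $H_1$ that comes from a homomorphism on each fibre comes from a homomorphism over $B$.

For a nonzero $\phi\in\mathcal O/p\mathcal O$, put
$$G=\{(a,b)\in\Gamma\times\Gamma:\ b\phi=\phi a\}.$$
This group acts on $\mathbb H^2=\mathbb H\times\mathbb H$. Call $v\in\mathcal O$ a *lift* if it is a primitive lattice vector and $v \bmod p\in\mathbb F_p^\times\phi$. The group $G$ permutes the lifts by $v\mapsto bva^{-1}$.

**Theorem 2.** *Let $B$ have gonality at most $k$, let $p>Ck^{720}$ be prime, and let $\phi\neq0$. Let $F=(f_1,f_2):\tilde B\to\mathbb H^2$ be holomorphic and nonconstant. Suppose that for each $\delta\in\pi_1(B)$ there is $\gamma\in G$ with $F\circ\delta=\gamma F$. Then $f_2=vf_1$ for some lift $v$.*

We take $C\ge 3$, so that $p\ge5$.

*Proof that Theorem 2 implies Theorem 1.* Let $f_i$ and $\rho_i$ be the period map and monodromy of $A_i$. The given map $A_2[p]\to A_1[p]$ is right multiplication by some $\phi\ne0$ satisfying $\rho_2(\delta)\phi=\phi\rho_1(\delta)$ for all $\delta$. Theorem 2 gives a lift $v$ with $f_2=vf_1$. In particular $f_1$ is nonconstant.

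The matrices $\rho_2(\delta)v$ and $v\rho_1(\delta)$ act in the same way on the open set $f_1(\tilde B)$, and they have the same determinant. So they agree up to sign. They are congruent and nonzero modulo $p$, so they are equal.

Right multiplication by $v$ is therefore a map of local systems $H_1(A_2)\to H_1(A_1)$. Since $v\binom z1$ is a scalar multiple of $\binom{vz}1$, on each fibre this map comes from an $\mathcal O$-isogeny $X_{vz}\to X_z$. It thus comes from an $\mathcal O$-isogeny over $B$, and a suitable integer multiple of this isogeny induces $\phi$. ∎

**The surface $Z^D(p)$.** This is the coarse moduli space of pairs of surfaces with an $\mathcal O$-isomorphism of their $p$-torsion, taken up to scalars. Its components are the quotients $G\backslash\mathbb H^2$ with $\phi$ invertible. Indeed, $b\phi=c\,\phi a$ forces $c=\pm1$ by taking norms, and $-1$ acts trivially on $\mathbb H$.

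For $(a,b)\in G$ we have $\operatorname{tr}a\equiv\operatorname{tr}b \pmod p$. So one entry cannot be elliptic while the other is $\pm1$. Hence $\mathbb H^2\to G\backslash\mathbb H^2$ is a Galois covering outside finitely many points of the quotient.

After deleting finitely many points of $B$, a nonconstant map $B\to Z^D(p)$ therefore gives a map $F$ as in Theorem 2. If $B$ has gonality at most $k$ and $p>Ck^{720}$, then $B$ maps into the image of a graph $\{(z,vz)\}$ with $v$ a lift. This image is a Hecke curve. We have recovered the formulation in [BT13, §6].

## 3. A truncated logarithm

Write $\Delta=\partial_t\partial_{\bar t}$. For a holomorphic function $z(t)$ with values in $\mathbb C\setminus\mathbb R$, put
$$\lambda_z=\frac{|z'|^2}{4(\operatorname{Im}z)^2}=-\Delta\log|\operatorname{Im}z|.$$
Wherever $z'\ne0$, we have
$$\Delta\log\lambda_z=2\lambda_z. \tag{1}$$
For $z,w\in\mathbb C\setminus\mathbb R$, put
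$$s(z,w)=\frac{|z-w|^2}{4\,|\operatorname{Im}z\,\operatorname{Im}w|}.$$
Both $\lambda$ and $s$ are invariant under $\mathrm{GL}_2(\mathbb R)$. For $z,w\in\mathbb H$ we have $1+s=\cosh^2(d/2)$, where $d$ is the hyperbolic distance. We also allow $z$ and $w$ to lie in opposite half-planes.

Write $x_+=\max(x,0)$. For $0<\varepsilon\le1/4$ define
$$g_\varepsilon(z,w)=-2\int_{s(z,w)}^\infty\big((1+x)^{-1/8}-\varepsilon\big)_+^2\,\frac{dx}{x}.$$
This is a continuous function with values in $[-\infty,0]$. It is finite and $C^2$ where $z\ne w$, and it vanishes where $1+s\ge\varepsilon^{-8}$. As $s\to0$ it equals $2(1-\varepsilon)^2\log s+O_\varepsilon(1)$. Since $2(1-\varepsilon)^2>1$, we get
$$g_\varepsilon\le\log s+O_\varepsilon(1). \tag{2}$$

**Lemma 3.** *Let $z(t),w(t)$ be holomorphic with values in $\mathbb C\setminus\mathbb R$, and put $\theta=(1+s(z,w))^{-1/8}$. Wherever $z\ne w$,*
$$\Delta g_\varepsilon(z,w)\ \ge\ (\theta-\varepsilon)_+(\theta-2\varepsilon)\,(\lambda_z+\lambda_w)\ \ge\ -\varepsilon^2(\lambda_z+\lambda_w).$$

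*Proof.* Put $u=\log s(z,w)$ and $\lambda=\lambda_z+\lambda_w$. Then $\Delta u=\lambda$, and
$$\partial_tu=\frac{w-\bar z}{z-w}\cdot\frac{z'}{z-\bar z}+\frac{z-\bar w}{w-z}\cdot\frac{w'}{w-\bar w}.$$
We have $|z-\bar w|^2=|z-w|^2+4\operatorname{Im}z\operatorname{Im}w\le(1+1/s)|z-w|^2$. Hence $|\partial_tu|^2\le2(1+1/s)\lambda$.

Now write $g_\varepsilon=\chi(u)$. Then
$$\chi'=2(\theta-\varepsilon)_+^2,\qquad \chi''=-\frac{s}{2(1+s)}\,\theta\,(\theta-\varepsilon)_+ .$$
Substituting into $\Delta g_\varepsilon=\chi'\Delta u+\chi''|\partial_tu|^2$ gives the first inequality. The second holds because $(\theta-\varepsilon)_+(\theta-2\varepsilon)$ is negative only when $\varepsilon<\theta<2\varepsilon$. ∎

## 4. The arithmetic input

Give $\mathbb H^2$ the metric $d$ equal to the larger of the two coordinate distances. For a holomorphic map $P(t)=(z(t),w(t))$ into $\mathbb H^2$, put $\lambda_P=\lambda_z+\lambda_w$. Given $R\ge2$ and a point $P\in\mathbb H^2$, put
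$$n(P)=\#\{\gamma\in G:\ d(P,\gamma P)\le2R\}.$$

**Lemma 4.** *There is a constant $C_1=C_1(\mathcal O)$ such that, if $p>C_1e^{80R}$, there is a continuous $G$-invariant function $h:\mathbb H^2\to[-\infty,0]$ with the following properties. The set $\{h=-\infty\}$ is a locally finite union of graphs $\{w=vz\}$ of lifts $v$. Off this set $h$ is $C^2$, and along every holomorphic map $P(t)$ it satisfies*
$$\Delta h(P)\ \ge\ \big(n(P)-100R^2\big)\lambda_P. \tag{3}$$

*Proof.* Let $\|v\|$ be the Euclidean norm on $M_2(\mathbb R)$. For invertible $v$, direct calculation gives $\|v\|^2=4|\det v|\,s(vi,i)+2\det v$. Also $2|\det v|\le\|v\|^2$. So for $z,w$ in a compact set $K\subset\mathbb H$,
$$\|v\|^2\ \asymp_K\ |\det v|\,\big(1+s(vz,w)\big). \tag{4}$$

Fix a compact $K$ with $\Gamma K=\mathbb H$, and fix a $\mathbb Z$-basis of $\mathcal O$. Implied constants below depend only on these choices. Put $M=C_0e^{8R}$ with $C_0$ a sufficiently large constant, and put $C_1=C_0^{10}$. Thus $p>M^{10}$. Let $V$ be the set of lifts with $|\det v|\le M$. We claim that for every $P=(z,w)\in\mathbb H^2$:

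* **(a)** $n(P)\le M$.
* **(b)** Up to sign, at most one $v\in V$ satisfies $1+s(vz,w)\le M^8$.
* **(c)** If $n(P)>81R^2$, then some $v\in V$ satisfies $1+s(vz,w)\le M$.

For $(a,b)\in\Gamma^2$, these claims are unchanged when $(z,w,\phi)$ is replaced by $(az,bw,b\phi a^{-1})$. So we may assume $z,w\in K$.

*Proof of (a).* By (4), each pair $(a,b)$ counted by $n(P)$ has $\|a\|,\|b\|\ll e^R$. The lattice $\mathcal O^2$ has rank $8$, so there are $O(e^{8R})$ such pairs.

*Proof of (b).* By (4), two such vectors have squared norms $O(M^9)$. The $2\times2$ minors of their coordinates are therefore $O(M^9)$, hence less than $p$ in absolute value. The vectors are proportional modulo $p$, so these minors vanish. Being primitive, the vectors agree up to sign.

*Proof of (c).* A set of commuting elements of $\Gamma$ lies in the unit group of a subfield of $D$ of degree at most $2$. So it has at most $6$ elements, or it lies in $\pm a_0^{\mathbb Z}$ for some $a_0\in\Gamma$ with $|\operatorname{tr}a_0|\ge3$. Such an $a_0$ has translation length greater than $1$. In either case, at most $2(4R+1)\le9R$ elements of the set move a given point by at most $2R$.

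Apply this to each coordinate. Since $n(P)>(9R)^2$, two of the pairs counted by $n(P)$ do not commute. Call them $(a,b)$ and $(a',b')$, and consider the linear system
$$bx=xa,\qquad b'x=xa'. \tag{5}$$
Suppose $x,y\in D$ are nonzero solutions. Conjugation by $x$ takes $a,a'$ to $b,b'$, so $a$ and $a'$ do not commute. They therefore generate $D$. The element $x^{-1}y$ commutes with both, so it lies in $\mathbb Q$. Thus the solution space of (5) over $\mathbb Q$ has dimension at most $1$.

The system (5) has an $8\times4$ integer matrix with entries $O(e^R)$. All its minors are $O(e^{4R})$, hence less than $p$ in absolute value. So it has the same rank over $\mathbb F_p$ as over $\mathbb Q$. Since $\phi$ is a nonzero solution modulo $p$, this rank is $3$.

A primitive integer solution $v$ therefore reduces to a nonzero multiple of $\phi$, so it is a lift. Cramer's rule gives $\|v\|\ll e^{3R}$. By (4), $|\det v|\,(1+s(vz,w))\le M$. Both factors are at least $1$, so each is at most $M$. This proves (c).

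Now define
$$h(z,w)=M^2\sum_{v\in V/\pm1}g_{1/M}(vz,w).$$
The sum is $G$-invariant, and it is locally finite by (4). It remains to check (3). By (b), at each point at most one term has nonzero Laplacian. So Lemma 3 gives $\Delta h(P)\ge-\lambda_P$. This proves (3) where $n(P)\le81R^2$.

Where $n(P)>81R^2$, claim (c) shows that the term singled out by (b) has $\theta\ge M^{-1/8}\ge4/M$. Lemma 3 and (a) then give
$$\Delta h(P)\ \ge\ \tfrac38M^2\theta^2\lambda_P\ \ge\ M\lambda_P\ \ge\ n(P)\lambda_P. \qquad ∎$$

## 5. Proof of Theorem 2

Put $\varepsilon=1/(20000k)$ and $R=9\log(1/\varepsilon)$. Since $\varepsilon\log^2(1/\varepsilon)<1$, we have
$$200k\varepsilon^2R^2<1. \tag{6}$$
Also $e^{80R}=(20000k)^{720}$. So for a suitable $C$, Lemma 4 provides a function $h$ whenever $p>Ck^{720}$.

For $P=(z,w)$ and $Q=(z^*,w^*)$ in $\mathbb H^2$, put
$$J(P,Q)=\max\big(g_\varepsilon(z,z^*),\,g_\varepsilon(w,w^*)\big)\ \le\ 0.$$
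This is finite when $P\neq Q$. It vanishes when $d(P,Q)\ge R$, because $\cosh^2(R/2)\ge e^R/4\ge\varepsilon^{-8}$.

Suppose, for a contradiction, that no lift $v$ satisfies $f_2=vf_1$.

### Step 1. A function on the projective line

Choose a nonconstant map $\pi:\bar B\to\mathbb P^1$ of degree at most $k$, where $\bar B$ is the compactification of $B$. Choose a finite nonempty set $E\subset\mathbb C$ such that $\pi$ is unramified over $U=\mathbb C\setminus E$ and $\pi^{-1}(U)\subset B$.

A *branch* on a simply connected domain $W\subset U$ is a map of the form
$$\gamma\circ F\circ\sigma:\ W\to\mathbb H^2,$$
where $\gamma\in G$ and $\sigma$ is a holomorphic section of $\tilde B\to\mathbb P^1$ over $W$. Two branches are the same if they are equal as maps.

The branches on $W$ form at most $k$ orbits under $G$, and analytic continuation in $U$ takes branches to branches. By the identity theorem, no branch is constant, and no branch lies in the graph of a lift.

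For a branch $P=(z,w)$, define a function on $W$ by
$$\Psi_P=\log\max(\lambda_z,\lambda_w)+\sum_{Q\ne P}J(P,Q)+2k\varepsilon^2h(P). \tag{7}$$
Here $Q$ runs over all other branches on $W$. The sum is locally finite, because $G$ acts properly discontinuously. Each term is continuous with values in $[-\infty,\infty)$ and is finite outside a discrete set. The same is therefore true of $\Psi_P$.

The function $\Psi_P$ depends only on the $G$-orbit of $P$. Choose representatives $P_1,\dots,P_m$ of the orbits, so that $m\le k$, and put
$$\Phi(t)=\sum_{i=1}^m\Psi_{P_i}(t)+\frac1{|E|}\sum_{q\in E}\log|t-q|.$$
This does not depend on $W$ or on the representatives. It defines a continuous function $\Phi:U\to[-\infty,\infty)$ that is not identically $-\infty$.

### Step 2. The function $\Phi$ tends to $-\infty$ at every puncture

Let $q\in E\cup\{\infty\}$. Use the coordinate $\tau=t-q$, or $\tau=1/t$ if $q=\infty$. Let $P=(z,w)$ be a branch on a small disc $|\tau|<\tau_0$ slit along a radius. Writing $\tau=\tau_0e^{2\pi ix}$, continue $P$ to a holomorphic map $\hat P:\mathbb H\to\mathbb H^2$ in the variable $x$.

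Continuation around $q$ permutes the finitely many orbits of branches. So $\hat P(x+\ell)=\gamma\hat P(x)$ for some integer $\ell\ge1$ and some $\gamma\in G$. By the Schwarz–Pick lemma,
$$d\big(\hat P(x),\gamma\hat P(x)\big)\le d(x,x+\ell)\longrightarrow0\qquad\text{as }\operatorname{Im}x\to\infty.$$
Hence neither entry of $\gamma$ is hyperbolic, and $\gamma$ has finite order.

It follows that $\hat P$ has a least positive integer period $r$. Thus $P=P_0(\tau^{1/r})$, where $P_0$ is holomorphic on a punctured disc. Since $\mathbb H$ is isomorphic to the unit disc, $P_0$ extends to a holomorphic map from the whole disc to $\mathbb H^2$. The chain rule gives, as $\tau\to 0$,
$$\log\max(\lambda_z,\lambda_w)\ \le\ -\frac{2(r-1)}r\log|\tau|+2\log\Big|\frac{d\tau}{dt}\Big|+O(1).$$

Now consider the $r-1$ maps $Q=P_0(\zeta\tau^{1/r})$, where $\zeta^r=1$ and $\zeta\ne1$. They are branches. By the minimality of $r$, they are distinct from each other and from $P$. Each is at distance $O(|\tau|^{1/r})$ from $P$, so (2) gives
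$$J(P,Q)\le\frac2r\log|\tau|+O(1).$$

All other terms of (7) are at most $0$. The multiples of $\log|\tau|$ cancel, leaving
$$\Psi_P\le2\log|d\tau/dt|+O(1).$$
So $\sum_i\Psi_{P_i}$ is bounded above near each $q\in E$, and it is at most $-4\log|t|+O(1)$ near $\infty$. These bounds extend to the slit by continuity. The last term of $\Phi$ tends to $-\infty$ at each $q\in E$, and it equals $\log|t|+O(1)$ near $\infty$. Hence $\Phi\to-\infty$ at every puncture.

### Step 3. The second derivative test

By Steps 1 and 2, $\Phi$ attains a finite maximum at some $t_0\in U$. Every term of $\Phi$ is finite at $t_0$. Put
$$\lambda_i=\lambda_{P_i}(t_0)>0,\qquad n_i=n(P_i(t_0)).$$

The terms $J(P_i,Q)$ with $d(P_i(t_0),Q(t_0))>R$ vanish near $t_0$, so we discard them. In the finitely many remaining terms, replace each "max" by an entry that attains it at $t_0$. This gives a $C^2$ function $\Phi_0$ near $t_0$, with $\Phi_0\le\Phi$ and $\Phi_0(t_0)=\Phi(t_0)$. So $\Phi_0$ has a local maximum at $t_0$, and
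$$\Delta\Phi_0(t_0)\le0. \tag{8}$$

We now bound $\Delta\Phi_0(t_0)$ from below. The last term of $\Phi$ is harmonic, so only the three parts of (7) contribute.

*The derivative terms.* By (1), the $i$-th contributes $2\max(\lambda_z,\lambda_w)\ge\lambda_i$, where $P_i=(z,w)$.

*The terms $J$.* Fix $i$ and $j$, possibly equal, and let
$$S=\{\gamma\in G:\ d(P_i(t_0),\gamma P_j(t_0))\le R\}.$$
If $\gamma,\gamma_0\in S$, then $\gamma\gamma_0^{-1}$ moves $P_i(t_0)$ by at most $2R$, and $\gamma_0^{-1}\gamma$ moves $P_j(t_0)$ by at most $2R$. Hence $|S|\le\min(n_i,n_j)$. By Lemma 3, the terms $J(P_i,Q)$ with $Q$ in the orbit of $P_j$ contribute at least
$$-\varepsilon^2|S|(\lambda_i+\lambda_j)\ \ge\ -\varepsilon^2(n_i\lambda_i+n_j\lambda_j).$$
Summing over $i$ and $j$ gives at least $-2k\varepsilon^2\sum_in_i\lambda_i$.

*The terms $h$.* By (3), these contribute at least $2k\varepsilon^2\sum_i(n_i-100R^2)\lambda_i$.

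When we add the three contributions, the $n_i$ cancel. By (6),
$$\Delta\Phi_0(t_0)\ \ge\ \big(1-200k\varepsilon^2R^2\big)\sum_{i=1}^m\lambda_i\ >\ 0.$$
This contradicts (8). Theorem 2 follows, and with it Theorem 1. ∎
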